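\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathring{\mathcal{P}}}
\newcommand{\Mc}{\mathcal{M}_{m}^{c}(\mathbb{S}^{n})}

\begin{document}
\title{Improved Sobolev inequality by averaging over cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang and Wang proved that the leading constant in the Sobolev inequality on
$\Sn$ improves when the moments of $|u|^{p^{\ast}}$ vanish up to a given
order. We derive their theorem directly from the Euclidean Sobolev inequality,
by writing that inequality on one small cube and integrating over the position
of the cube. Neither concentration compactness nor a partition of unity is
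needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix an integer $n\geq 2$ and an exponent $1<p<n$, and put
\[
p^{\ast}=\frac{pn}{n-p},\qquad \theta=\frac{p}{p^{\ast}}=\frac{n-p}{n}\in(0,1).
\]
We write $S_{n,p}$ for the best constant in the Euclidean Sobolev inequality
\begin{equation}\label{eq1.1}
\|\varphi\|_{L^{p^{\ast}}(\R^{n})}\leq S_{n,p}\|\nabla\varphi\|_{L^{p}(\R^{n})},
\qquad \varphi\in W^{1,p}(\R^{n}).
\end{equation}
Its value was found in \cite{A1,T}. On the standard sphere
$\Sn\subset\R^{n+1}$, as on every closed Riemannian manifold, the same constant
works up to an arbitrarily small loss \cite{A1}:
\begin{equation}\label{eq1.2}
\|u\|_{L^{p^{\ast}}}^{p}\leq (S_{n,p}^{p}+\varepsilon)\|\nabla u\|_{L^{p}}^{p}
+c_{\varepsilon}\|u\|_{L^{p}}^{p},\qquad u\in W^{1,p}(\Sn).
\end{equation}
Here and below, norms with no domain indicated are taken with respect to the
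standard measure $\mu$ of $\Sn$.

Aubin \cite{A2} discovered that $S_{n,p}^{p}$ may be divided by $2^{p/n}$ in
(\ref{eq1.2}) if $|u|^{p^{\ast}}d\mu$ has its center of mass at the origin.
Hang and Wang \cite{HW} identified the corresponding factor for moments of any
order $m\geq 1$. Let $\Po_{m}$ be the space of restrictions to $\Sn$ of the
polynomials $f$ of degree at most $m$ with $\int_{\Sn}f\,d\mu=0$. Let $\Mc$
consist of the probability measures $\sum_{i}\nu_{i}\delta_{\xi_{i}}$, carried
by finitely or countably many distinct points $\xi_{i}\in\Sn$, for which
$\sum_{i}\nu_{i}f(\xi_{i})=0$ whenever $f\in\Po_{m}$. The factor is
\begin{equation}\label{eq1.3}
\Theta(m,\theta,n)=\inf\Big\{\sum_{i}\nu_{i}^{\theta}:
\sum_{i}\nu_{i}\delta_{\xi_{i}}\in\Mc\Big\}.
\end{equation}
The purpose of this note is to give a short and elementary proof of their
result.

\begin{theorem}[{\cite[Theorem 1.1]{HW}}]\label{thm1.1}
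Let $1<p<n$ and $m\in\mathbb{N}$. For each $\varepsilon>0$ there is a constant
$c_{\varepsilon}=c(\varepsilon,m,n,p)$ such that every $u\in W^{1,p}(\Sn)$ with
\begin{equation}\label{eq1.4}
\int_{\Sn}f|u|^{p^{\ast}}d\mu=0\quad\text{for all }f\in\Po_{m}
\end{equation}
satisfies
\begin{equation}\label{eq1.5}
\|u\|_{L^{p^{\ast}}}^{p}\leq
\Big(\frac{S_{n,p}^{p}}{\Theta(m,\theta,n)}+\varepsilon\Big)
\|\nabla u\|_{L^{p}}^{p}+c_{\varepsilon}\|u\|_{L^{p}}^{p}.
\end{equation}
\end{theorem}

For $m\leq 3$ the infimum (\ref{eq1.3}) is known, and the theorem takes the
following explicit form.

\begin{corollary}[\cite{A2,HW,P}]\label{cor1.1}
For $m=1,2,3$, the coefficient of $\|\nabla u\|_{L^{p}}^{p}$ in
(\ref{eq1.5}) is $N_{m}^{-p/n}S_{n,p}^{p}+\varepsilon$, where $N_{1}=2$,
$N_{2}=n+2$ and $N_{3}=2n+2$.
\end{corollary}

The proof of Theorem \ref{thm1.1} in \cite{HW} is by contradiction. One passes
to weak limits of measures along a sequence of counterexamples and invokes the
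concentration compactness principle of Lions \cite{Ln}. That principle does the
main work: it shows that the limit of $|u|^{p^{\ast}}d\mu$ is purely atomic and
bounds each atom by the energy located there.

The work closest to ours is the quantitative approach of Zhou and Zou
\cite[Theorem 1.6]{ZZ}. As outlined in \cite[Section 1.3]{ZZ}, they apply the
Sobolev inequality to the pieces $\eta_{j}u$ given by a carefully chosen
partition of unity $\sum_{j}\eta_{j}^{p}=1$, and bound the resulting sum from
below through an analysis of almost vanishing moments. Their theorem is stated,
for simplicity, under the assumption that (\ref{eq1.2}) holds with
$\varepsilon=0$. It then gives a better bound for $c_{\varepsilon}$ than ours.

Our proof starts from the usual cutoff estimate, which also underlies
\cite{A1,Ln}: the mass of $|u|^{p^{\ast}}$ in a small cube of $\R^{n+1}$, raised
to the power $\theta$, is controlled by the energy in a slightly larger cube.
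The new point is that integrating this one estimate over all positions of the
cube already proves the theorem. On the energy side Fubini's theorem gives the
total energy. On the mass side the cubes group into lattices. Each lattice cuts
the sphere into disjoint sets with no loss of mass, and so gives a competitor in
(\ref{eq1.3}) once a few small atoms are added. Thus no limit measure has to be
shown to be atomic, and no overlapping cutoffs have to be chosen or compared.
The only results quoted are (\ref{eq1.1}) and two textbook facts on convex sets.
We do not use (\ref{eq1.2}) or any compactness theorem for functions or measures.

The tools themselves are familiar. Averaging a localization over translations is
the sliding method of Conlon, Lieb and Yau \cite{CLY}. A different average, over
rotations, is used by Frank, Jin, Wang and Xiong \cite[Section 3]{FJWX} for
$m=1$ and $p<\frac{2n}{n+1}$, where it even yields $\varepsilon=0$. The
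construction of positive cubature formulas by convexity goes back to Tchakaloff
\cite{Tc}. Lemma \ref{lem2.2} is an instance of it, and plays the role that the
analysis of almost vanishing moments plays in \cite{ZZ}.

Section \ref{sec2} contains the whole proof of Theorem \ref{thm1.1}. The other
two sections record short proofs of known complements: Corollary \ref{cor1.1} in
Section \ref{sec3}, and the optimality of the leading constant in Section
\ref{sec4}.

\section{Averaging over cubes}\label{sec2}

We abbreviate $S=S_{n,p}$ and $\Theta=\Theta(m,\theta,n)$. Since
$(a+b)^{\theta}\leq a^{\theta}+b^{\theta}$ for $a,b\geq0$, we have
$\Theta\geq1$. We begin by transferring (\ref{eq1.1}) to a spherical cap.

\begin{lemma}\label{lem2.1}
If $w\in W^{1,p}(\Sn)$ vanishes outside a geodesic ball of radius $r<\pi$, then
\[
\|w\|_{L^{p^{\ast}}}^{p}\leq\Big(\frac{r}{\sin r}\Big)^{n-1}S^{p}\,
\|\nabla w\|_{L^{p}}^{p}.
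\]
\end{lemma}

\begin{proof}
In normal coordinates on the ball the metric is
$d\rho^{2}+\sin^{2}\rho\,g_{\mathbb{S}^{n-1}}$. Hence
$(\frac{\sin r}{r})^{n-1}dx\leq d\mu\leq dx$, and the Euclidean gradient of $w$
is no longer than its spherical gradient. Now apply (\ref{eq1.1}).
\end{proof}

Next let $f_{1},\dots,f_{l}$ be a basis of $\Po_{m}$ and
$F=(f_{1},\dots,f_{l}):\Sn\to\R^{l}$. The origin is an interior point of the
convex hull of $F(\Sn)$. Otherwise the separation theorem would give $v\neq0$
with $v\cdot F\geq0$ on $\Sn$. Having mean zero, $v\cdot F$ would vanish
identically, contrary to the independence of the $f_{k}$. After multiplying the
basis by a constant, we may therefore assume that this convex hull contains the
closed unit ball.

\begin{lemma}\label{lem2.2}
If $x_{1},\dots,x_{N}\in\Sn$, $a_{i}\geq0$ and $\sum_{i}a_{i}=1$, then
\[
\Theta\leq\sum_{i}a_{i}^{\theta}+(l+1)\Big|\sum_{i}a_{i}F(x_{i})\Big|^{\theta}.
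\]
In particular $\Theta$ is finite.
\end{lemma}

\begin{proof}
Write $\sum_{i}a_{i}F(x_{i})=-tv$ with $t\geq0$ and $|v|=1$. By
Carath\'{e}odory's theorem, $v$ is a convex combination
$\sum_{j=0}^{l}b_{j}F(\xi_{j})$ of $l+1$ points of $F(\Sn)$. So $F$ has integral
zero against the measure
\[
\sum_{i}a_{i}\delta_{x_{i}}+\sum_{j=0}^{l}tb_{j}\delta_{\xi_{j}}.
\]
Dividing by the total mass $1+t$ and merging coincident points gives an element
of $\Mc$. Neither operation increases the sum of the $\theta$th powers of the
weights, and this sum is at most $\sum_{i}a_{i}^{\theta}+(l+1)t^{\theta}$.
\end{proof}

It costs nothing to keep track of the moments, so we prove an inequality valid
for all $u$. Theorem \ref{thm1.1} is the case in which its last term vanishes.

\begin{theorem}\label{thm2.1}
For each $\varepsilon>0$ there is $c_{\varepsilon}=c(\varepsilon,m,n,p)$ such
that, for all $u\in W^{1,p}(\Sn)$,
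\begin{equation}\label{eq2.1}
\|u\|_{L^{p^{\ast}}}^{p}\leq\Big(\frac{S^{p}}{\Theta}+\varepsilon\Big)
\|\nabla u\|_{L^{p}}^{p}+c_{\varepsilon}\|u\|_{L^{p}}^{p}
+2(l+1)\Big|\int_{\Sn}F|u|^{p^{\ast}}d\mu\Big|^{\theta}.
\end{equation}
\end{theorem}

\begin{proof}
By homogeneity we may assume $\|u\|_{L^{p^{\ast}}}=1$. The letter $c$ stands for
constants depending only on $m,n,p$. For $h>0$ small in terms of $n$, consider
the cubes
\[
Q=[0,h)^{n+1},\qquad Q'=[-h^{2},h+h^{2}]^{n+1}
\]
and the measures
\[
d\nu=|u|^{p^{\ast}}d\mu,\qquad d\sigma=\big(|\nabla u|+h^{-2}|u|\big)^{p}d\mu,
\]
regarded as measures on $\R^{n+1}$. Put $M=\int F\,d\nu$.

\emph{One cube.} For $y\in\R^{n+1}$, the function
$\phi(x)=\max\{0,1-h^{-2}\operatorname{dist}(x,Q+y)\}$ equals $1$ on $Q+y$,
vanishes outside $Q'+y$, and is $h^{-2}$-Lipschitz. Thus
$\|\nabla(\phi u)\|_{L^{p}}^{p}\leq\sigma(Q'+y)$. The set $\Sn\cap(Q'+y)$ lies
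in a geodesic ball of radius $ch$, so Lemma \ref{lem2.1} gives
\begin{equation}\label{eq2.2}
\nu(Q+y)^{\theta}\leq\|\phi u\|_{L^{p^{\ast}}}^{p}\leq(1+ch)S^{p}\,\sigma(Q'+y).
\end{equation}

\emph{One lattice.} For fixed $y$, the cubes $Q+y+z$ with
$z\in h\mathbb{Z}^{n+1}$ cut $\Sn$ into finitely many disjoint nonempty sets
$E_{i}$. Pick $x_{i}\in E_{i}$. Since $F$ is Lipschitz and $\nu(\Sn)=1$, we have
$|\sum_{i}\nu(E_{i})F(x_{i})-M|\leq ch$. Lemma \ref{lem2.2} with
$a_{i}=\nu(E_{i})$ gives
\begin{equation}\label{eq2.3}
\Theta-ch^{\theta}-(l+1)|M|^{\theta}\leq
\sum_{z\in h\mathbb{Z}^{n+1}}\nu(Q+y+z)^{\theta}.
\end{equation}

\emph{The average.} Average (\ref{eq2.3}) over $y\in Q$, then use (\ref{eq2.2})
and Fubini's theorem:
\begin{align*}
\Theta-ch^{\theta}-(l+1)|M|^{\theta}
&\leq\frac{1}{|Q|}\int_{\R^{n+1}}\nu(Q+y)^{\theta}dy\\
&\leq\frac{(1+ch)S^{p}}{|Q|}\int_{\R^{n+1}}\sigma(Q'+y)\,dy\\
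&=(1+ch)S^{p}\,\frac{|Q'|}{|Q|}\,\sigma(\Sn).
\end{align*}
Here $|Q'|/|Q|=(1+2h)^{n+1}$. Estimating $\sigma(\Sn)$ by the convexity
inequality $(a+b)^{p}\leq(1+h)^{p-1}a^{p}+(1+h^{-1})^{p-1}b^{p}$, we arrive at
\begin{equation}\label{eq2.4}
\Theta-ch^{\theta}\leq(1+ch)S^{p}\|\nabla u\|_{L^{p}}^{p}
+ch^{1-3p}\|u\|_{L^{p}}^{p}+(l+1)|M|^{\theta}.
\end{equation}
Choose $h=h(\varepsilon,m,n,p)$ so small that
\[
\Theta-ch^{\theta}\geq\frac12\quad\text{and}\quad
\frac{(1+ch)S^{p}}{\Theta-ch^{\theta}}\leq\frac{S^{p}}{\Theta}+\varepsilon.
\]
Dividing (\ref{eq2.4}) by $\Theta-ch^{\theta}$ gives (\ref{eq2.1}), and with it
Theorem \ref{thm1.1}.
\end{proof}

\section{The extremal problem for low order moments}\label{sec3}

Corollary \ref{cor1.1} follows from Theorem \ref{thm1.1} and the next
proposition, due to \cite{HW} for $m=1,2$ and to Putterman \cite{P} for $m=3$.
The argument below is Putterman's, with the explicit polynomials of
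\cite[Lemma 2.2]{ZZ}.

\begin{proposition}\label{prop3.1}
For $m=1,2,3$ we have $\Theta(m,\theta,n)=N_{m}^{1-\theta}$.
\end{proposition}

\begin{proof}
Set
\[
H_{1}(t)=\frac{1+t}{2},\qquad H_{2}(t)=\Big(\frac{1+(n+1)t}{n+2}\Big)^{2},
\qquad H_{3}(t)=\frac{t^{2}(1+t)}{2}.
\]
For $\xi\in\Sn$, the polynomial $H_{m}(x\cdot\xi)$ has degree $m$, is
nonnegative on $\Sn$ and equals $1$ at $\xi$. Its mean value on $\Sn$ is
$1/N_{m}$, because $(x\cdot\xi)^{2}$ has mean $\frac{1}{n+1}$ and odd powers
have mean zero. Hence if $\nu=\sum_{i}\nu_{i}\delta_{\xi_{i}}\in\Mc$, then
\[
\nu_{i}\leq\int H_{m}(x\cdot\xi_{i})\,d\nu(x)=\frac{1}{N_{m}},
\qquad\text{so}\qquad
\sum_{i}\nu_{i}^{\theta}\geq N_{m}^{1-\theta}\sum_{i}\nu_{i}=N_{m}^{1-\theta}.
\]

For the reverse inequality take the uniform measure on, respectively, two
antipodal points, the vertices of an inscribed regular simplex, and the points
$\pm e_{1},\dots,\pm e_{n+1}$. Each has $N_{m}$ atoms and center of mass zero.
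For the simplex, $\xi_{i}\cdot\xi_{j}=-\frac{1}{n+1}$ when $i\neq j$, so
$\sum_{i}(\xi_{i}\cdot\xi_{j})\xi_{i}=\frac{n+2}{n+1}\xi_{j}$ for every $j$. Its
matrix of second moments is therefore $\frac{1}{n+1}I$, the same as that of
$\mu/\mu(\Sn)$. The third measure has these second moments too, and its odd
moments vanish. Thus each of the three lies in the corresponding $\Mc$.
\end{proof}

\section{Further remarks}\label{sec4}

\subsection{The lower order terms}

Theorem \ref{thm2.1} also contains \cite[Theorem 2.2]{HW}, in which
(\ref{eq1.4}) is relaxed to
$|\int_{\Sn}f|u|^{p^{\ast}}d\mu|\leq b(f)\|u\|_{L^{p}}^{p^{\ast}}$ for
$f\in\Po_{m}$. Indeed, under this hypothesis the last term of (\ref{eq2.1}) is
at most
\[
2(l+1)\Big(\sum_{k=1}^{l}b(f_{k})\Big)^{\theta}\|u\|_{L^{p}}^{p}.
\]

For $0<\varepsilon\leq1$ one can take $h$ in (\ref{eq2.4}) to be a small
multiple of $\varepsilon^{1/\theta}$. This gives
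$c_{\varepsilon}\leq c(m,n,p)\,\varepsilon^{-(3p-1)/\theta}$, a bound we have
not tried to optimize. All of Section \ref{sec2} remains valid for $p=1$.

\subsection{The leading constant}

The constant $S_{n,p}^{p}/\Theta$ cannot be lowered. This is
\cite[Lemma 4.1]{HW} when $m=2$, and it is observed in \cite{P} that the proof
given there extends to all $m$. That proof corrects the moments of the test
functions. The correction can be avoided by means of the Funk--Hecke formula,
which is used to check moment conditions for trace inequalities in
\cite[Section 2]{Tr}.

\begin{proposition}\label{prop4.1}
Let $a,b\in\R$, and suppose
$\|u\|_{L^{p^{\ast}}}^{p}\leq a\|\nabla u\|_{L^{p}}^{p}+b\|u\|_{L^{p}}^{p}$ for
all $u\in W^{1,p}(\Sn)$ satisfying (\ref{eq1.4}). Then
$a\geq S_{n,p}^{p}/\Theta(m,\theta,n)$.
\end{proposition}

\begin{proof}
Let $\sum_{i}\nu_{i}\delta_{\xi_{i}}\in\Mc$ have finite support, and let
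$\varphi=\varphi(|x|)$ be a nonzero radial function in
$C_{c}^{\infty}(\R^{n})$. With $d$ the geodesic distance, put
\[
u_{r}(x)=r^{-n/p^{\ast}}\sum_{i}\nu_{i}^{1/p^{\ast}}
\varphi\big(d(x,\xi_{i})/r\big).
\]
For small $r>0$ the summands have disjoint supports, so
$|u_{r}(x)|^{p^{\ast}}=\sum_{i}\nu_{i}g(x\cdot\xi_{i})$ for a single continuous
function $g$. The Funk--Hecke formula \cite[Chapter 1]{DX} says that for every
spherical harmonic $f$ of degree $k$ and every $\xi\in\Sn$,
\[
\int_{\Sn}g(x\cdot\xi)f(x)\,d\mu(x)=\lambda f(\xi),
\]
where $\lambda$ depends only on $g$, $k$ and $n$. The harmonics of degrees
$1,\dots,m$ span $\Po_{m}$, so $u_{r}$ satisfies (\ref{eq1.4}). Rescaling in
normal coordinates shows that, as $r\to0$,
\[
\|u_{r}\|_{L^{p^{\ast}}}\to\|\varphi\|_{L^{p^{\ast}}(\R^{n})},\quad
\|\nabla u_{r}\|_{L^{p}}^{p}\to
\|\nabla\varphi\|_{L^{p}(\R^{n})}^{p}\sum_{i}\nu_{i}^{\theta},\quad
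\|u_{r}\|_{L^{p}}\to0.
\]
The best constant in (\ref{eq1.1}) is unchanged if one admits only such radial
$\varphi$ \cite{A1,T}. Hence $a\sum_{i}\nu_{i}^{\theta}\geq S_{n,p}^{p}$.

It remains to see that finitely supported measures suffice in (\ref{eq1.3}).
Given $\sum_{i=1}^{\infty}\nu_{i}\delta_{\xi_{i}}\in\Mc$, apply the construction
in Lemma \ref{lem2.2} to $x_{i}=\xi_{i}$ and
$a_{i}=\nu_{i}/(\nu_{1}+\dots+\nu_{N})$, $i\leq N$. It produces finitely
supported elements of $\Mc$, and as $N\to\infty$ we have $t\to0$ and
$\sum_{i\leq N}a_{i}^{\theta}\to\sum_{i=1}^{\infty}\nu_{i}^{\theta}$.
\end{proof}

\end{document}
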